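# Sharp estimates for invariant distances on pseudoconvex domains of finite type in ℂ²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Pu and Wang proved a Balogh–Bonk formula, with bounded additive error, for an auxiliary Finsler distance on pseudoconvex domains of finite type in ℂ². We decide whether the formula holds for the holomorphically invariant functions. It always holds for the Lempert function, in a stronger form that is sharp at all scales. If the type is at most four, the stronger form also holds for the Kobayashi distance, the Carathéodory distance and the pluricomplex Green function. For every even n ≥ 6, the formula fails for all three on an explicit real-analytic domain of type n. For the Kobayashi distance it fails in the leading coefficient.

## 1. Introduction

Throughout, $\Omega=\{r<0\}\subset\mathbb C^2$ is a bounded pseudoconvex domain with defining function $r\in C^\infty(\mathbb C^2)$, and every boundary point has type at most $m$. We write $\delta$ for the distance to $\partial\Omega$, so $\delta\asymp|r|$ on $\overline\Omega$. Unless stated otherwise, constants depend only on $\Omega$, $r$ and $m$.

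The Poincaré distance from $0$ to $t$ in the unit disc $\mathbb D$ is $\operatorname{artanh}t$. Let $c_\Omega$ and $k_\Omega$ be the Carathéodory and Kobayashi distances, and $\kappa_\Omega$ the Kobayashi–Royden metric. The Lempert function is
$$\ell_\Omega(x,y)=\inf\{\operatorname{artanh}t:\ \varphi\in\mathcal O(\mathbb D,\Omega),\ \varphi(0)=x,\ \varphi(t)=y,\ 0\le t<1\}.$$
Let $G_\Omega(x,\cdot)$ be the pluricomplex Green function with pole $x$, and put $\mathfrak g_\Omega=\operatorname{artanh}e^{G_\Omega}$. Then
$$c_\Omega\le k_\Omega\le\ell_\Omega,\qquad c_\Omega\le\mathfrak g_\Omega\le\ell_\Omega.\tag{1.1}$$

### 1.1. The comparison functions

Let $U=\{x\in\overline\Omega:\delta(x)<\delta_0\}$ with $\delta_0$ small. For $x\in U$, choose a unit vector $T_x$ with $\partial r_x(T_x)=0$, and $N_x\perp T_x$ with $\partial r_x(N_x)=1/2$. Catlin's coordinates are given by
$$\Psi_x(z,w)=x+zT_x+(w+q_x(z))N_x .$$
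Here the holomorphic polynomial $q_x$, with terms of degrees $2,\dots,m$, is chosen so that
$$r\circ\Psi_x=r(x)+\operatorname{Re}w+P_x(z)+R_x(z,w),\qquad P_x(z)=\sum_{j,k\ge1,\ j+k\le m}a_{jk}(x)z^j\bar z^k,\tag{1.2}$$
with $R_x=O(|z|^{m+1}+|w|(|z|+|w|))$. Write $\Psi_x^{-1}=(z_x,w_x)$ and set
$$\Lambda_x(s)=\sum|a_{jk}(x)|s^{j+k},\qquad D(x,y)=|w_x(y)|+\Lambda_x(|z_x(y)|).$$
Define $\tau(x,\varepsilon)$ by $\Lambda_x(\tau(x,\varepsilon))=\varepsilon$, and let $\tau(x)=\tau(x,\delta(x))$. For $x\in\Omega\setminus U$, put $D(x,y)=|x-y|$ and $\tau(x)=1$. Finally, let $M(x,y)=D(x,y)+\delta(x)+\delta(y)$ and
$$B(x,y)=\frac{M(x,y)}{\sqrt{\delta(x)\delta(y)}},\qquad A(x,y)=\frac{D(x,y)}{\sqrt{\delta(x)\delta(y)}}+\frac{|x-y|}{\tau(x)}.$$

For a function $d\ge0$ on $\Omega\times\Omega$, we consider two estimates:
$$d=\log B+O(1),\tag{BB}$$
$$\sinh d\asymp A.\tag{S}$$
Since $1+A\asymp B$ (Lemma 2.2), (S) implies (BB). Unlike (BB), it also determines the size of $d$ when $d$ is small.

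### 1.2. Previous results

On strongly pseudoconvex domains, Balogh and Bonk [BB] proved (BB) for $k_\Omega$. Nikolov [N] treated $c_\Omega$ and $\ell_\Omega$, and Kosiński, Nikolov and Ökten [KNO] obtained estimates at all scales.

On convex domains, where all four functions coincide, additive estimates are due to H. Wang [W], Lou, Qiao, Wang and Zhong [LQWZ], and Guo and Wang [GW].

On general finite type domains in $\mathbb C^2$, Herbort [H] estimated the invariant distances up to *multiplicative* constants. Li, Pu and Wang [LPW, Theorem 1.2] proved (BB) for $\frac12d_{\widetilde K}$; their function $g$ equals $2\log B+O(1)$. Here $d_{\widetilde K}$ is the "Catlin-type distance". It is bi-Lipschitz equivalent to $k_\Omega$, but it is defined from Euclidean data and its growth in the normal direction is prescribed. To my knowledge, (BB) was not known for any invariant function on this class of domains.

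### 1.3. New results

**Theorem 1.** *The Lempert function satisfies (S) on every smoothly bounded pseudoconvex domain of finite type in $\mathbb C^2$.*

**Theorem 2.** *If $\Omega$ has type at most $4$, then $c_\Omega$, $k_\Omega$ and $\mathfrak g_\Omega$ satisfy (S). In particular, $\ell_\Omega-c_\Omega$ is bounded and $-G_\Omega\asymp\log(1+A^{-2})$.*

No convexifiability is assumed in Theorem 2. For the convexifiability problem in type four, see [Kol].

**Theorem 3.** *Let $p\in\partial\Omega$ have type $n$, and let $P$ be the homogeneous part of $P_p$ of degree $n$. Suppose that for some real $\theta$*
$$P\big(e^{i(\theta+3\pi/(2n))}\big)+P\big(e^{i(\theta-3\pi/(2n))}\big)<0.\tag{1.3}$$
*Put $x_t=p-tN_p$ and fix $o\in\Omega$. Then there is $\nu<\frac12$ such that, as $t\downarrow0$,*
$$k_\Omega(o,x_t)\le\nu\log\frac1t+O(1),\qquad\text{while}\qquad \ell_\Omega(o,x_t)=\frac12\log\frac1t+O(1).$$
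*None of $c_\Omega$, $k_\Omega$, $\mathfrak g_\Omega$ satisfies (BB). For every even $n\ge6$, this applies at $p=(0,1)$ to the following domain of type $n$:*
$$\Omega_n=\Big\{|w|^2+|z|^n+\frac n4|z|^2\operatorname{Re}z^{n-2}+|z|^{n+2}<1\Big\}.$$

The type of a pseudoconvex point in $\mathbb C^2$ is even, so the bound $4$ in Theorem 2 is optimal. The domains $\Omega_n$ are of the kind introduced by Kohn and Nirenberg [KN] and Fornæss [F].

**Corollary 4.** *On domains of any finite type the following hold.*

1. *The function $\frac12d_{\widetilde K}$ satisfies (S), and $d_{\widetilde K}=2\ell_\Omega+O(1)$.*
2. *Every holomorphic map $F:\Omega\to\Omega'$ between two such domains satisfies $A_{\Omega'}(F(x),F(y))\le CA_\Omega(x,y)$, and increases the Catlin-type distance by at most an additive constant. Both constants are independent of $F$.*
3. *The distance $k_\Omega$ satisfies (S) if and only if $k_\Omega(x,y)\ge\frac12|\log(\delta(x)/\delta(y))|-C$ for some $C$ and all $x,y$.*

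The proofs of Theorems 1–3 do not use the main theorem of [LPW].

## 2. Preliminaries

The maps $\Psi_x^{\pm1}$ are polynomial with uniformly bounded coefficients. Finite type gives $\sum|a_{jk}(x)|\asymp1$. Hence, for bounded $s$ and $\varepsilon$,
$$s^m\lesssim\Lambda_x(s)\lesssim s^2,\qquad \varepsilon^{1/2}\lesssim\tau(x,\varepsilon)\lesssim\varepsilon^{1/m}.$$
For $y$ in a bounded set we have $|z_x(y)|+|w_x(y)|\asymp|x-y|$, and by (1.2),
$$|x-y|^m\lesssim D(x,y)\lesssim|x-y|,\qquad |r(x)-r(y)|\lesssim D(x,y).\tag{2.1}$$
Since $\Lambda_x(\lambda s)\ge\lambda^2\Lambda_x(s)$ for $\lambda\ge1$, we also have
$$|z_x(y)|\le\tau(x)\big(M(x,y)/\delta(x)\big)^{1/2}\qquad(x\in U\cap\Omega,\ y\in\Omega).\tag{2.2}$$

We use the following published results.

**(F1)** ([C, §1], [H, Lemmas 2.2 and 3.1].) On $U$, we have $D(x,y)\asymp D(y,x)$ and $D(x,y)\lesssim D(x,u)+D(u,y)$. If $D(x,y)\le\varepsilon$ and $\varepsilon$ is small, then $\tau(x,\varepsilon)\asymp\tau(y,\varepsilon)$.

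**(F2)** ([C, Theorem 1].) On $\Omega$,
$$\kappa_\Omega(x;X)\asymp\frac{|\partial r_x(X)|}{\delta(x)}+\frac{|X|}{\tau(x)}.$$

**(F3)** ([NPT].) On any smoothly bounded domain, $\ell_\Omega(x,y)\le-\frac12\log(\delta(x)\delta(y))+C$.

**(F4)** ([K].) Every $\bar\partial$-closed $(0,1)$-form $\omega$ in the Sobolev space $H^3(\Omega)$ equals $\bar\partial v$ for some $v$ with $\|v\|_{H^3}\lesssim\|\omega\|_{H^3}$. By Sobolev embedding, $\sup|v|\lesssim\|\omega\|_{H^3}$.

When one of its arguments lies outside $U$, we have $M\asymp1$. So (F1) shows that $M$ is symmetric up to a constant and satisfies a quasi-triangle inequality on all of $\overline\Omega$. A small power of any quasi-metric is comparable to a metric [MS]. Apply this to the symmetrization of $M$, set equal to zero on the diagonal. It gives $\alpha>0$ such that
$$M(x_0,x_J)^\alpha\lesssim\sum_{j=0}^{J-1}M(x_j,x_{j+1})^\alpha\tag{2.3}$$
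for all chains, uniformly in $J\ge1$. The case $x_0=x_J$ is immediate from $M(x_0,x_0)=2\delta(x_0)$.

**Lemma 2.1.** *Let $x\in U$, $0<\varepsilon\le1$ and $\tau=\tau(x,\varepsilon)$. Then*
$$\rho(Z,W):=\varepsilon^{-1}r(\Psi_x(\tau Z,\varepsilon W))=\varepsilon^{-1}r(x)+\operatorname{Re}W+Q(Z)+E(Z,W),$$
*where the moduli of the coefficients of $Q(Z)=P_x(\tau Z)/\varepsilon$ sum to $1$, and $\|E\|_{C^2(\{|Z|,|W|\le R\})}\le C_R\tau$ for every $R$. Moreover, there is $s_0>0$ such that*
$$\Delta P_p(z)\ge-C\Lambda_p(|z|)/|z|\qquad(p\in\partial\Omega,\ 0<|z|\le s_0).\tag{2.4}$$

*Proof.* Write $R_x(z,w)=R_x(z,0)+\operatorname{Re}(w\,b_x(z,w))$, where $b_x$ is smooth uniformly in $x$ and $b_x(0)=0$. After rescaling, the two terms have $C^2$ norms $O(\tau^{m+1}/\varepsilon)$ and $O(\tau+\varepsilon)$. Both are $O(\tau)$.

For (2.4), take $x=p$ and $\varepsilon=\Lambda_p(s)$ with $s$ small, so that $\tau=s$. If $|Z|=1$, there is $W\in(-2,2)$ with $\rho(Z,W)=0$. The Levi form of $\rho$ at this point, evaluated on $(\rho_W,-\rho_Z)$, is nonnegative and equals $\frac1{16}\Delta Q(Z)+O(s)$. Since $\Delta Q(Z)=s^2\Delta P_p(sZ)/\Lambda_p(s)$, (2.4) follows. ∎

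Put $e(x,y)=|w_x(y)|/\delta(x)+|z_x(y)|/\tau(x)$ for $x\in U\cap\Omega$, and $e(x,y)=|x-y|$ for $x\in\Omega\setminus U$. The following small-scale estimates are essentially in [C, H].

**Lemma 2.2.**

- (a) $1+A\asymp B$.
- (b) *For each $K$, we have $A\asymp e\lesssim1$ on $\{B\le K\}$, with constants depending on $K$.*
- (c) *$\ell_\Omega\lesssim e$ when $e$ is sufficiently small.*
- (d) *$k_\Omega\gtrsim\min(1,e)$. In particular, there is $c_1>0$ such that $k_\Omega(x,y)\le c_1$ implies $M(x,y)\lesssim\delta(x)$.*

*Proof.* We treat $x\in U$; the case $x\notin U$ is elementary. Write $(z,w)=\Psi_x^{-1}(y)$.

(a) The inequality $|r(x)|+|r(y)|\le2\sqrt{r(x)r(y)}+|r(x)-r(y)|$ and (2.1) give $B\asymp1+D/\sqrt{\delta(x)\delta(y)}$. Also $|w|\lesssim M^{1/2}$ and $\tau(x)\gtrsim\delta(x)^{1/2}$. With (2.2), this gives $|x-y|/\tau(x)\lesssim(M/\delta(x))^{1/2}\le B$.

(b) If $B\le K$, then $\delta(x)\asymp\delta(y)\asymp M$. By (2.2), $|z|\lesssim\tau(x)$, so $\Lambda_x(|z|)/\delta(x)\lesssim|z|/\tau(x)$. Now use $|x-y|\asymp|z|+|w|$ and $\delta(x)\lesssim\tau(x)$.

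(c) Where $e\le1$, we have $D\le e\,\delta(x)$. By (2.1), the set $\{e(x,\cdot)<c_0\}$ lies in $\Omega$ for a fixed $c_0>0$. A linear disc in the coordinates $(z,w)$ gives $\ell_\Omega\le\operatorname{artanh}(e/c_0)$.

(d) If $\delta(x)$ is bounded below, then $e\asymp|x-y|\lesssim k_\Omega$. For small $\delta(x)$, use Lemma 2.1 with $\varepsilon=\delta(x)$, so that $e=|Z|+|W|$. At a point $u\in\Omega$ with $e(x,u)\le1$, (2.1) and (F1) give $\delta(u)\lesssim\delta(x)$ and $\tau(u)\lesssim\tau(x)$. At such a point $|\rho_W|\ge1/4$ and $|\rho_Z|\lesssim1$. Hence, by (F2),
$$|dZ(X)|+|dW(X)|\lesssim\frac{|X|}{\tau(x)}+\frac{|\partial r_u(X)|}{\delta(x)}\lesssim\kappa_\Omega(u;X).$$
Integrate along any curve from $x$ to $y$, stopping if it leaves $\{e(x,\cdot)\le1\}$. ∎

**Lemma 2.3.** *Suppose $d$ satisfies (BB), and $e\lesssim d\lesssim\ell_\Omega$ on each set $\{B\le K\}$. Then $d$ satisfies (S).*

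*Proof.* Choose $K$ so large that $d\ge1$ and $A\ge1$ on $\{B>K\}$. On that set, $\sinh d\asymp\exp d\asymp B\asymp A$. On $\{B\le K\}$ the function $d$ is bounded, so Lemma 2.2(b),(c) gives $\sinh d\asymp d\asymp e\asymp A$. ∎

## 3. The upper bound for the Lempert function

The Lempert function need not satisfy the triangle inequality, so we must join the two points by a single disc.

**Proposition 3.1.** $\ell_\Omega\le\log B+C$.

*Proof.* Let $\varepsilon=M(x,y)$. By (F3), we may assume that $\varepsilon$ is smaller than any prescribed constant. In the coordinates of Lemma 2.1, the points $x$ and $y$ become $X_-=(0,0)$ and $X_+=(Z_+,W_+)$, with $|Z_+|,|W_+|\le1$. The numbers $d_\pm=-\rho(X_\pm)$ are bounded, and
$$d_-\asymp\delta(x)/\varepsilon,\qquad d_+\asymp\delta(y)/\varepsilon.$$

For a constant $\lambda>0$ to be chosen, put
$$\varphi(\zeta)=\Big(\tfrac12Z_+(1+\zeta),\ h(\zeta)+\lambda(\zeta^2-1)\Big).$$
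Here $h$ is the polynomial of degree at most three with
$$h(-1)=0,\qquad h(1)=W_+,\qquad h'(\pm1)=-\frac{\frac12Z_+\rho_Z\pm2\lambda E_W}{\rho_W}(X_\pm).$$
Then $\varphi(\pm1)=X_\pm$. Since $\rho_W=\frac12+E_W$, we also have $\partial_\zeta(\rho\circ\varphi)(\pm1)=\pm\lambda$. Thus
$$F:=\rho\circ\varphi-\lambda\operatorname{Re}(\zeta^2-1)=\frac{r(x)}\varepsilon+\operatorname{Re}h+Q\big(\tfrac12Z_+(1+\zeta)\big)+E\circ\varphi$$
satisfies $F(\pm1)=-d_\pm$ and $dF(\pm1)=0$.

If $\varepsilon$ is small in terms of $\lambda$, the coefficients of $h$ are bounded in terms of $m$ alone, and $\|E\circ\varphi\|_{C^2(2\mathbb D)}\le1$. Taylor's formula gives $F\le-d_\pm+C_1|\zeta\mp1|^2$ on $2\mathbb D$, where $C_1$ *does not depend on $\lambda$*. Fix $\lambda=4C_1$.

We have $2\operatorname{Re}(\zeta^2-1)=|\zeta|^4-1-|\zeta^2-1|^2$. Moreover $|\zeta^2-1|\ge|\zeta\mp1|$ when $\pm\operatorname{Re}\zeta\ge0$. Therefore
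$$\rho\circ\varphi\le-d_\pm-C_1|\zeta\mp1|^2+2C_1(|\zeta|^4-1)\qquad(|\zeta|<2,\ \pm\operatorname{Re}\zeta\ge0).\tag{3.1}$$

Put $s_\pm=\sigma d_\pm$, where the constant $\sigma\le1/(18C_1)$ is so small that $s_\pm\le1/10$. Let $\mathbb D'$ be the disc with diameter $(-1-s_-,1+s_+)$. It is defined by
$$|\zeta|^2-1<s_+(1+\operatorname{Re}\zeta)+s_-(1-\operatorname{Re}\zeta)+s_+s_-.$$

We claim that $\rho\circ\varphi<0$ on $\mathbb D'$. For $|\zeta|\le1$ this is clear from (3.1). Suppose $\zeta\in\mathbb D'$, $|\zeta|>1$ and $\operatorname{Re}\zeta\ge0$. Then $|\zeta|<11/10$ and $1-\operatorname{Re}\zeta\le\frac12|\zeta-1|^2$. Hence
$$|\zeta|^4-1\le3(|\zeta|^2-1)<9s_++\tfrac3{20}|\zeta-1|^2,$$
and (3.1) gives $\rho\circ\varphi<-d_++18C_1s_+\le0$. The case $\operatorname{Re}\zeta\le0$ is symmetric.

So $\ell_\Omega(x,y)$ is at most the Poincaré distance between $-1$ and $1$ in $\mathbb D'$. This distance is
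$$\frac12\log\frac{(2+s_-)(2+s_+)}{s_-s_+}=\log B(x,y)+O(1).\qquad∎$$

## 4. The lower bound for the Lempert function

We first prove a Hopf lemma that is uniform over all analytic discs. Differential inequalities for $-r\circ\varphi$ are also used by Edigarian [E], in the study of completeness.

**Lemma 4.1.** *Every $\varphi\in\mathcal O(\mathbb D,\Omega)$ satisfies $\delta(\varphi(\zeta))\gtrsim(1-|\zeta|)\,\delta(\varphi(0))$. Consequently,*
$$\ell_\Omega(x,y)\ge\tfrac12\big|\log(\delta(x)/\delta(y))\big|-C.$$

*Proof.* Decompose a vector $X$ into complex tangential and normal parts at a boundary point nearest to $x$. The normal part is $O(|\partial r_x(X)|+\delta(x)|X|)$. By pseudoconvexity, the Levi form of $r$ therefore satisfies
$$\mathcal L_r(x;X)\ge-C\big(\delta(x)|X|^2+|X||\partial r_x(X)|\big).$$

Put $v=-r\circ\varphi>0$ and $\eta=1/m$. By (F2),
$$|\partial_\zeta v|\lesssim\frac v{1-|\zeta|},\qquad|\varphi'|\lesssim\frac{v^\eta}{1-|\zeta|}.$$
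The first bound gives $v\ge c_2v(0)$ on $\{|\zeta|\le\frac12\}$, with $c_2>0$ fixed. On the annulus $\frac12\le|\zeta|<1$, put $s=\log(1/|\zeta|)\asymp1-|\zeta|$. There
$$\Delta v=-4\mathcal L_r(\varphi;\varphi')\le C_2v^{1+\eta}s^{-2}.$$

Let $b=\lambda(s+s^{1+\eta})$, where $\lambda=\sigma v(0)$ and $0<\sigma\le c_2/2$. Then $b\le2\lambda s$ and $\Delta b\ge\eta\lambda s^{\eta-1}$. Also $v\ge b$ on $|\zeta|=\frac12$, and $\liminf(v-b)\ge0$ at the unit circle.

If $v-b$ were negative somewhere in the annulus, it would have a negative interior minimum. At that point,
$$\eta\lambda s^{\eta-1}\le\Delta b\le\Delta v\le C_2(2\lambda)^{1+\eta}s^{\eta-1}.$$
Since $\lambda\le\sigma\max_{\overline\Omega}|r|$, this is impossible for a small $\sigma$ independent of $\varphi$. Thus $v\ge b$, which proves the first assertion. The second follows from the first and the symmetry of $\ell_\Omega$. ∎

The next lemma is a variant of the argument in [BB, W, LPW]. It allows an additive error in the vertical estimate.

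**Lemma 4.2.** *Let $\gamma:[0,L]\to\Omega$ join $x$ to $y$. Suppose that for all $s,t$,*
$$k_\Omega(\gamma(s),\gamma(t))\le|s-t|,\qquad\frac12\Big|\log\frac{\delta(\gamma(s))}{\delta(\gamma(t))}\Big|\le|s-t|+C_0.$$
*Then $L\ge\log B(x,y)-2C_0-C$.*

*Proof.* Let $H=\delta(\gamma(t_*))$ be the maximum of $\delta\circ\gamma$, and put
$$Y=L-\log\frac H{\sqrt{\delta(x)\delta(y)}}+2C_0.$$
For $t\le t_*$, apply the second hypothesis to $[0,t]$ and $[t_*,L]$, and add. For $t\ge t_*$, use $[0,t_*]$ and $[t,L]$. In both cases,
$$\tfrac12\log\big(\delta(\gamma(t))/H\big)\le Y-|t-t_*|.$$
In particular $Y\ge0$.

Divide $[0,L]$ at the points $t_j=jc_1$. By (2.3) and Lemma 2.2(d),
$$M(x,y)^\alpha\lesssim H^\alpha\sum_j\min\big\{1,\exp\big(2\alpha(Y-|t_j-t_*|)\big)\big\}\lesssim H^\alpha(1+Y)\lesssim H^\alpha\exp(\alpha Y).$$
Hence $\log M(x,y)\le\log H+Y+C$, which is the claim. ∎

**Proof of Theorem 1.** Let $\varphi\in\mathcal O(\mathbb D,\Omega)$ satisfy $\varphi(0)=x$ and $\varphi(\tanh L)=y$. By Lemma 4.1, the curve $\gamma(t)=\varphi(\tanh t)$ satisfies the hypotheses of Lemma 4.2 with a uniform $C_0$. Thus $\ell_\Omega\ge\log B-C$, and Proposition 3.1 gives (BB). Since $\ell_\Omega\ge k_\Omega$, Lemmas 2.2 and 2.3 give (S). ∎

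**Proof of Corollary 4.** Part 1 follows from [LPW, Theorem 1.2], the comparison $d_{\widetilde K}\asymp k_\Omega$, Lemmas 2.2 and 2.3, and Theorem 1. Part 2 then follows because holomorphic maps do not increase the Lempert function.

In part 3, necessity follows from $\log B\ge\frac12|\log(\delta(x)/\delta(y))|$. For sufficiency, a nearly optimal chain of discs gives a curve that is $1$-Lipschitz for $k_\Omega$ and has $L\le k_\Omega(x,y)+1$. Lemma 4.2 and Proposition 3.1 give (BB), and Lemma 2.3 gives (S). ∎

## 5. Domains of type at most four

In this section $m=4$. We construct holomorphic functions with positive real part whose modulus is comparable to $M(x,\cdot)$. The use of small harmonic terms to gain strict positivity follows an idea of Diederich and Fornæss [DF] for convex domains.

**Lemma 5.1.** *Let $P=\sum_{j,k\ge1,\ j+k\le4}a_{jk}z^j\bar z^k$ be real and subharmonic on $\mathbb C$, and let $\Lambda(s)=\sum|a_{jk}|s^{j+k}$. There is a holomorphic polynomial $h$ of degree at most $4$ such that, with absolute constants,*
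$$|h(z)|\lesssim\Lambda(|z|)\lesssim P(z)+\operatorname{Re}h(z)\qquad(z\in\mathbb C).\tag{5.1}$$

*Proof.* A nonnegative quadratic polynomial on $\mathbb R^2$ is a sum of three squares of affine functions. Hence
$$\Delta P=\sum_{j=1}^3(\alpha_j+\beta_j\xi_j)^2,\qquad \xi_j=\operatorname{Re}z_j,\quad z_j=e^{i\theta_j}z,$$
with real $\alpha_j,\beta_j,\theta_j$. The form $\frac12s^2+\frac13st+\frac1{12}t^2$ is positive definite, so it is at least $c_0(s^2+t^2)$ for some $c_0>0$. Set
$$u=\sum_j\Big[\tfrac12\alpha_j^2\xi_j^2+\tfrac13\alpha_j\beta_j\xi_j^3+\tfrac1{12}\beta_j^2\xi_j^4+c_0\operatorname{Re}\big(-\tfrac12\alpha_j^2z_j^2+\tfrac1{10}\beta_j^2z_j^4\big)\Big].$$
Then $\Delta u=\Delta P$. For $z=s+it$,
$$s^2-\tfrac12\operatorname{Re}z^2=\tfrac12|z|^2,\qquad s^4+\tfrac1{10}\operatorname{Re}z^4=\tfrac1{10}(11s^4-6s^2t^2+t^4)\gtrsim|z|^4.$$
Thus $u\gtrsim a|z|^2+b|z|^4$, where $a=\sum\alpha_j^2=4a_{11}$ and $b=\sum\beta_j^2=32a_{22}$.

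The coefficients of $u$ in degrees $2,3,4$ are $O(a)$, $O(\sqrt{ab})$ and $O(b)$. Its mixed terms form $P$; write its pure terms as $\operatorname{Re}h$ with $h(0)=0$. Then $|h(z)|\lesssim a|z|^2+b|z|^4\asymp\Lambda(|z|)$, and (5.1) follows. ∎

The polynomial $P_p$ is only approximately subharmonic. The next lemma deals with this.

**Lemma 5.2.** *There is $s_2>0$ such that, for every $p\in\partial\Omega$, some holomorphic polynomial $h$ of degree at most $4$ satisfies (5.1) for $P=P_p$ and $|z|\le s_2$. The constants are independent of $p$.*

*Proof.* Write $\Lambda=\Lambda_p=\lambda_2s^2+\lambda_3s^3+\lambda_4s^4$ and
$$\Delta P(se^{i\theta})=4a_{11}+u_1(\theta)s+u_2(\theta)s^2.$$
The range of $u_1$ is $[-8\lambda_3,8\lambda_3]$, and $u_2$ is bounded.

Letting $s\to0$ in (2.4) gives $a_{11}=\lambda_2\ge0$. Choosing $\theta$ with $u_1(\theta)=-8\lambda_3$ in (2.4) gives $\lambda_3s\lesssim\lambda_2+s^2$ for $s\le s_0$. Take $s$ to be a fixed small multiple of $\sqrt{\lambda_2}$, or let $s\to0$ if $\lambda_2=0$. We obtain
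$$\lambda_3\lesssim\sqrt{\lambda_2},\qquad\text{and hence}\qquad\Lambda(s)\asymp\lambda_2s^2+s^4\quad(s\le1).\tag{5.2}$$

Let $\eta\in(0,1)$. By (2.4) and (5.2), there is $s_1=s_1(\eta)>0$ such that
$$q(s):=\Delta P(se^{i\theta})+\eta(\lambda_2+s^2)\ge0\qquad(s\le s_1).$$
For $s\ge s_1$, (5.2) gives
$$\frac{q(s)}{s^2}\ge\frac{q(s_1)}{s_1^2}-\frac{5\lambda_2}{s_1^2}-\frac{8\lambda_3}{s_1}\ge-\eta-K\lambda_2,$$
where $K=K(\eta)$ is independent of $p$ and $\theta$. Therefore
$$\widetilde P=P+\tfrac14\eta\lambda_2|z|^2+\tfrac1{16}(2\eta+K\lambda_2)|z|^4$$
is subharmonic on $\mathbb C$. Let $\widetilde\Lambda$ and $h$ be as in Lemma 5.1 for $\widetilde P$.

If $|z|\le1$ and $K|z|^2\le\eta$, then (5.2) gives
$$|\widetilde P(z)-P(z)|+|\widetilde\Lambda(|z|)-\Lambda(|z|)|\le C\eta\Lambda(|z|),$$
with $C$ independent of $\eta$. Fixing $\eta$ small proves the lemma. ∎

**Proposition 5.3.** *For every $x\in\Omega$ there is $f_x\in\mathcal O(\Omega)$ with $\operatorname{Re}f_x\ge\delta(x)$ and $|f_x|\asymp M(x,\cdot)$, uniformly in $x$.*

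*Proof.* Let $p$ be a boundary point nearest to $x$. In the coordinates at $p$, put $\xi=h(z)-w$, with $h$ from Lemma 5.2. Write $\Lambda=\Lambda_p(|z|)$. Since $|z|^4\lesssim\Lambda$ and $|w|\le|\xi|+C\Lambda$, we have
$$|R_p|\lesssim(|z|+|w|)(|\xi|+\Lambda).$$
Let $V$ be a ball about $p$ of small radius, independent of $p$. On $\overline\Omega\cap V$, the inequality $r\le0$ and (1.2) give
$$\operatorname{Re}\xi\ge P_p+\operatorname{Re}h-|R_p|\ge c\Lambda-C(|z|+|w|)|\xi|.$$
It follows that $\Lambda\lesssim|\xi|$, and so $|\xi|\asymp D(p,\cdot)$. Hence $|z|+|w|\lesssim|\xi|^{1/4}$ and
$$\operatorname{Re}\xi\ge-C|\xi|^{5/4}.$$

After shrinking $V$ uniformly, $|\arg\xi|\le7\pi/12$ on $(\overline\Omega\cap V)\setminus\{p\}$. There
$$\operatorname{Re}\xi^{-1}\ge-C|\xi|^{-3/4},\qquad\operatorname{Re}\xi^{-3/4}\ge\cos(7\pi/16)\,|\xi|^{-3/4}.$$
So $F^0=\xi^{-1}+K\xi^{-3/4}$ has nonnegative real part for a fixed large $K$. Shrinking $V$ once more, we have $|F^0|\asymp1/D(p,\cdot)$.

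Let $\chi$ be the translate to $p$ of a fixed cutoff function, with $0\le\chi\le1$, supported in $V$ and equal to $1$ near $p$. The form $F^0\bar\partial\chi$ is $\bar\partial$-closed and bounded in $H^3(\Omega)$ uniformly in $p$. By (F4), it equals $\bar\partial v$ with $|v|\le C_3$.

The function $F=\chi F^0-v+C_3+1$ is holomorphic on $\Omega$, and $\operatorname{Re}F\ge1$. Moreover $|F|\asymp1/D(p,\cdot)$. Indeed, $F^0$ dominates near $p$, and elsewhere both sides are comparable to $1$.

Put $f_x=\delta(x)+1/F$. Then $\operatorname{Re}f_x\ge\delta(x)$, and by (2.1),
$$|f_x|\asymp\delta(x)+D(p,\cdot)\asymp\delta(x)+M(p,\cdot).$$
Since $M(p,x)\lesssim\delta(x)$, the quasi-triangle inequality shows that this is comparable to $M(x,\cdot)$. ∎

**Proof of Theorem 2.** Fix $x,y\in\Omega$, let $\varepsilon=M(x,y)$, and put
$$a=\frac{f_x}{\varepsilon+f_x},\qquad b=\frac{f_y}{\varepsilon+f_y}.$$
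Since $\operatorname{Re}(1/a)\ge1$, we have $0<|a|\le1$ and $\operatorname{Re}a\ge|a|^2$. The same holds for $b$.

The quasi-triangle inequality gives $|f_x|+|f_y|\gtrsim\varepsilon$ on $\Omega$. Also $|f_x(y)|\asymp|f_y(x)|\asymp\varepsilon$. So there is a fixed $\sigma\in(0,1)$ with
$$\max(|a|,|b|)\ge\sigma\ \text{ on }\Omega,\qquad|a(y)|\ge\sigma,\qquad|b(x)|\ge\sigma.$$
In particular, $|a+b|\ge\operatorname{Re}(a+b)\ge\sigma^2$. Define the holomorphic function
$$H=\frac{a^2}{b(a+b)^2}+3\sigma^{-6}a=\frac1b-\frac{2a+b}{(a+b)^2}+3\sigma^{-6}a.$$

Where $|b|\ge\sigma$, the first expression gives $\operatorname{Re}H\ge(3\sigma^{-6}-\sigma^{-5})|a|^2>0$. Where $|a|\ge\sigma$, the second gives $\operatorname{Re}H\ge\operatorname{Re}(1/b)>0$. Thus $H$ maps $\Omega$ into the right half-plane. Moreover,
$$|H(x)|\lesssim|a(x)|\lesssim\frac{\delta(x)}\varepsilon,\qquad\operatorname{Re}H(y)\ge\varepsilon\operatorname{Re}\frac1{f_y(y)}\gtrsim\frac\varepsilon{\delta(y)}.$$
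Therefore
$$c_\Omega(x,y)\ge\frac12\log\frac{\operatorname{Re}H(y)}{\operatorname{Re}H(x)}\ge\log B(x,y)-C.$$
Together with Proposition 3.1, this proves (BB) for $c_\Omega$.

For $x\in U\cap\Omega$, the holomorphic functions
$$\frac{w_x}{f_x}\qquad\text{and}\qquad\frac{\delta(x)\,z_x}{\tau(x)\,f_x}$$
vanish at $x$. They are uniformly bounded on $\Omega$, by $|w_x|\le M(x,\cdot)$ and (2.2). Hence $c_\Omega(x,y)\gtrsim e(x,y)\,\delta(x)/M(x,y)$. For $x\notin U$, we have $c_\Omega\gtrsim|x-y|=e$.

So $c_\Omega\gtrsim e$ on each set $\{B\le K\}$, and Lemma 2.3 gives (S) for $c_\Omega$. By (1.1) and Theorem 1, (S) also holds for $k_\Omega$ and $\mathfrak g_\Omega$. The estimate for $G_\Omega$ follows from the identity $-2G_\Omega=\log(1+(\sinh\mathfrak g_\Omega)^{-2})$. ∎

## 6. Failure from type six on

Assume the hypotheses of Theorem 3. The polynomial $P$ is the lowest nonzero homogeneous part of $P_p$. Dividing (2.4) by $|z|^{n-2}$ and letting $z\to0$ along rays shows that $P$ is subharmonic. Put
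$$S_t(z,w)=\Psi_p(t^{1/n}z,tw),\qquad\mathcal M=\{\operatorname{Re}w+P(z)<0\}.$$
By (1.2), locally uniformly on $\mathbb C^2$,
$$t^{-1}r\circ S_t\longrightarrow\operatorname{Re}w+P(z)\qquad(t\to0).\tag{6.1}$$

Let $\mu$ be normalized arc length on the unit circle. Discs that fill out sectors are classical in CR extension [BT]. We use sectors of opening close to $3\pi/n$.

**Lemma 6.1.** *There is $f$, holomorphic near $\overline{\mathbb D}$, with $f(0)=f'(0)=f(-1)=0$ and*
$$I_1=\int P(f)\,|1-\zeta|^2\,d\mu<0,\qquad I_2=\int P(f)\,\frac{|1-\zeta|^2}{|1+\zeta|^2}\,d\mu<0.$$

*Proof.* For $0<\beta<3/n$, let
$$f_\beta(\zeta)=\tfrac12e^{i\theta}\zeta^2(1+\zeta)(1-\zeta)^{-\beta}.$$
For $0<\pm s\le1$, we have $f_\beta(e^{is})=|s|^{-\beta}e^{i(\theta\pm\pi\beta/2)}(1+O(s))$, uniformly in $\beta$. On this arc, each integrand is a fixed positive multiple of $|s|^{2-n\beta}P(e^{i(\theta\pm\pi\beta/2)})$, up to a uniformly bounded error. On the rest of the circle both integrands are uniformly bounded, because $|P(f_\beta)|\lesssim|1+\zeta|^n$ there.

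So each integral has the form
$$\frac c{3-n\beta}\Big[P\big(e^{i(\theta+\pi\beta/2)}\big)+P\big(e^{i(\theta-\pi\beta/2)}\big)\Big]+O(1),\qquad c>0.$$
By (1.3), this tends to $-\infty$ as $\beta\uparrow3/n$. Fix $\beta$ so that both integrals are negative.

Now replace $(1-\zeta)^{-\beta}$ by $(\lambda-\zeta)^{-\beta}$ with $\lambda>1$. Since $|\lambda-\zeta|\ge|1-\zeta|$ on the circle, dominated convergence shows that both integrals remain negative for $\lambda$ close to $1$. ∎

The function $P(f)$ is real-analytic on the circle and vanishes at $-1$. Let $h$ be holomorphic near $\overline{\mathbb D}$, with $\operatorname{Re}h=P(f)$ on the circle and $h(-1)=0$. By subharmonicity,
$$P(f)\le\operatorname{Re}h\quad\text{on }\overline{\mathbb D}.\tag{6.2}$$
In particular $\operatorname{Re}h(0)\ge0$. The Schwarz integral formula gives
$$\operatorname{Re}h(0)=\int P(f)\,d\mu,\qquad h'(0)=2\int P(f)\bar\zeta\,d\mu,\qquad h'(-1)=2\int\frac{P(f)}{|1+\zeta|^2}\,d\mu.$$
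The last identity is valid because $P(f)=O(|1+\zeta|^2)$. On the circle, $|1-\zeta|^2=2-2\operatorname{Re}\zeta=4-|1+\zeta|^2$. Hence
$$2\operatorname{Re}h(0)-\operatorname{Re}h'(0)=I_1<0,\qquad2h'(-1)-\operatorname{Re}h(0)=I_2<0.\tag{6.3}$$

**Proof of Theorem 3.**

*Step 1: the Kobayashi and Carathéodory distances.* Let $h_1=h-i\operatorname{Im}h(0)+\sigma$. By (6.3), we can choose $\sigma>0$ so small that
$$0<\nu:=\frac{h_1(0)}{|h_1'(0)|}<\frac12.$$
By (6.2), the map $(f,-h_1)$ sends $\overline{\mathbb D}$ to a compact subset of $\mathcal M$. By (6.1), $S_t\circ(f,-h_1)$ is a disc in $\Omega$ for all small $t$. Its centre is $x_{th_1(0)}$, and its derivative at $0$ is $-th_1'(0)N_p$. Consequently,
$$\kappa_\Omega(x_t;N_p)\le\nu/t\qquad\text{for all small }t.$$

Integrating along the normal gives
$$c_\Omega(o,x_t)\le k_\Omega(o,x_t)\le\nu\log(1/t)+O(1).$$
On the other hand, $\log B(o,x_t)=\frac12\log(1/t)+O(1)$. So (BB) fails for $c_\Omega$ and $k_\Omega$. The formula for $\ell_\Omega(o,x_t)$ follows from Theorem 1.

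*Step 2: the Green function.* Suppose that $\mathfrak g_\Omega$ satisfies (BB). Then $-G_\Omega\asymp B^{-2}$ where $B$ is large.

For plurisubharmonic functions $u_t$ that are locally uniformly bounded as $t\to0$, write
$$\operatorname{Lim}u_t=\lim_{s\downarrow0}\Big(\sup_{t<s}u_t\Big)^*,$$
where the star denotes upper semicontinuous regularization. Locally this is a decreasing limit of plurisubharmonic functions, so it is plurisubharmonic.

The function $u=\operatorname{Lim}t^{-1}G_\Omega(x_t,\cdot)$ satisfies $-u\asymp\delta/M(p,\cdot)^2$ on $\Omega$. By (6.1), $v=\operatorname{Lim}(t\,u\circ S_t)$ is a negative, locally bounded, plurisubharmonic function on $\mathcal M$. By construction,
$$v(s^{1/n}z,sw)=v(z,w)/s\qquad(s>0).$$

The function $T\mapsto v(0,-1/T)$ is subharmonic and homogeneous of degree one on the right half-plane. It therefore equals $(\operatorname{Re}T)\,\psi(\operatorname{Im}T/\operatorname{Re}T)$ with $\psi$ convex on $\mathbb R$. Since $\psi<0$, it is constant. After multiplying $v$ by a positive number, we have
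$$v(0,-T)=-\operatorname{Re}(1/T).$$

Substitute $\zeta=(T-1)/(T+1)$. For small $\varepsilon>0$, define
$$V(T)=v\big(\varepsilon^{1/n}f(\zeta),\,-T-\varepsilon h(\zeta)\big),\qquad\operatorname{Re}T>0.$$
By (6.2), $V$ is well defined, negative and subharmonic. As $T\to0$, we have $f=O(T)$ and $h=bT+O(T^2)$, where $b=2h'(-1)$ is real. Homogeneity and upper semicontinuity of $v$ give
$$\limsup_{s\downarrow0}sV(sT)\le v\big(0,-(1+\varepsilon b)T\big)=-\frac{\operatorname{Re}(1/T)}{1+\varepsilon b}.$$

The Poisson inequality on $\{\operatorname{Re}T>s\}$, for $0<s<1$, reads
$$V(1)\le\frac1\pi\int_{\mathbb R}sV(s(1+iy))\,\frac{1-s}{(1-s)^2+s^2y^2}\,dy.$$
The integrand is negative, so Fatou's lemma gives $V(1)\le-1/(1+\varepsilon b)$. Since $f(0)=0$, this says
$$\operatorname{Re}\frac1{1+\varepsilon h(0)}\ge\frac1{1+\varepsilon b}.$$
Comparing first-order terms in $\varepsilon$ gives $\operatorname{Re}h(0)\le2h'(-1)$. This contradicts (6.3).

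*Step 3: the examples.* Let $n\ge6$ be even, and put
$$P=|z|^n+\tfrac n4|z|^2\operatorname{Re}z^{n-2},\qquad Q=P+|z|^{n+2}.$$
For $z=se^{i\vartheta}\ne0$,
$$\Delta P=s^{n-2}\big(n^2+n(n-1)\cos((n-2)\vartheta)\big)>0.$$
Also $s\,\partial_sQ=nQ+2s^{n+2}>0$ where $Q=1$. So $\{Q<1\}$ is bounded and star-shaped, and $\Omega_n=\{|w|^2+Q(z)<1\}$ is a bounded domain with smooth real-analytic boundary.

Its defining function is plurisubharmonic, and strictly so where $z\neq0$. The boundary points with $z=0$ have type $n$ and leading polynomial $P$. Finally, since $3\pi/n\le\pi/2$,
$$P\big(e^{\pm3\pi i/(2n)}\big)=1-\frac n4\sin\frac{3\pi}n\le1-\frac n4\cdot\frac6n<0.$$
Thus (1.3) holds with $\theta=0$. ∎
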